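\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Div}{\operatorname{Div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\rem}{\operatorname{rem}}
\newcommand{\Len}{\mathsf{L}}

\title[Prescribed factorizations over division rings]{Prescribed Factorizations in Polynomial Rings over Division Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16U30; Secondary 16S36, 06A07}
\keywords{division ring, polynomial ring, set of lengths, poset of divisors, elasticity, lacunary polynomial}

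\begin{document}

\begin{abstract}
Let $D$ be a noncommutative division ring and let $r\geq 2$. We prove that every finite poset with a least and a greatest element is the poset of left divisors of some element of $D[x_1,\ldots,x_r]$. Consequently the number of factorizations of a polynomial and their lengths can be prescribed at will, and every nonempty finite set of integers greater than one is a set of lengths. This strengthens Paran's theorem that $D[x_1,\ldots,x_r]$ is not half-factorial, and determines all sets of lengths of this ring. We also show that no homomorphism to a commutative monoid preserves them.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=D[x_1,\ldots,x_r]$, where $D$ is a division ring and the variables are central. Each nonzero nonunit $f\in R$ is a product of atoms, that is, of irreducible elements. We call such an expression a \emph{factorization} of $f$, and we identify two factorizations if they differ only by inserting products $\varepsilon\varepsilon^{-1}$ of units between neighboring atoms. The \emph{set of lengths} $\Len(f)$ records the numbers of atoms in the factorizations of $f$; for a unit we put $\Len(f)=\{0\}$. If $D$ is commutative, or if $r=1$ \cite{Ore}, every set of lengths is a singleton, and one says that $R$ is \emph{half-factorial}. Beauregard \cite{Beauregard} discovered that this fails in two variables over the rational quaternions, and Skopenkov and Krasauskas \cite{SkopenkovKrasauskas} extended his example to the real quaternions; see \cite{FrischaufLubbesSchroecker,LercherSchroecker} for further work on that case. Recently Paran \cite{Paran} proved that, for every noncommutative $D$ and every $r\geq2$, the ring $R$ is neither a unique factorization domain in Cohn's sense nor half-factorial. He exhibits a product of two atoms which is also a product of three atoms or, in the case of quaternion algebras, of at least four.

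This leaves open how far $R$ is from being half-factorial. Is the ratio between two lengths of an element bounded? Which sets of lengths occur? We show that there are no restrictions beyond the trivial ones. As in \cite{Paran}, elements $a,b$ are called \emph{similar} when the right modules $R/aR$ and $R/bR$ are isomorphic.

\begin{theorem}\label{thm:lengths}
Let $D$ be a noncommutative division ring and let $r\geq2$. For any integers $\ell_1,\ldots,\ell_t\geq2$, where $t\geq1$ and repetitions are allowed, some $f\in D[x_1,\ldots,x_r]$ has exactly $t$ factorizations, of lengths $\ell_1,\ldots,\ell_t$. No two of the $\ell_1+\cdots+\ell_t$ atoms in these factorizations are similar.

In particular, the sets of lengths of $D[x_1,\ldots,x_r]$ are precisely $\{0\}$, $\{1\}$, and the nonempty finite subsets of $\{2,3,4,\ldots\}$.
\end{theorem}

Thus a product of two atoms can have arbitrarily long factorizations. Theorem~\ref{thm:lengths} comes from a more precise result. For $f\neq0$, let $\Div(f)$ be the set of principal right ideals containing $f$, ordered by reverse inclusion. This is the poset of left divisors of $f$ up to units. It has a least and a greatest element, and its maximal chains correspond bijectively to the factorizations of $f$.

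\begin{theorem}\label{thm:posets}
Let $D$ be a noncommutative division ring, and let $P$ be a finite poset with a least and a greatest element. There is $f\in D[x_1,x_2]$ such that $\Div(f)\cong P$ in $E[x_1,\ldots,x_r]$, for every $r\geq2$ and every division ring $E$ containing $D$.
\end{theorem}

For instance, a single polynomial with rational quaternion coefficients realizes $P$ over both the rational and the real quaternions.

Commutative counterparts of Theorem~\ref{thm:lengths} are due to Kainrath \cite{Kainrath}, for Krull monoids with infinite class group and prime divisors in all classes, and to Frisch \cite{Frisch}, for the integer-valued polynomials over $\mathbb Z$. Smertnig \cite[Section~5]{Smertnig} asks whether the same sets of lengths occur in the first Weyl algebra; our argument uses central variables and does not settle that question. The closest precedent for Theorem~\ref{thm:posets} that we know is the realization of finite distributive lattices as factor lattices in free algebras \cite[Chapter~4]{Cohn}.

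Sets of lengths in noncommutative rings are usually computed through a transfer homomorphism to a commutative Krull monoid \cite{Smertnig}. Such a homomorphism does not exist for Weyl algebras in characteristic different from two \cite[Section~8]{BellEtAl}. It does not exist here either, so Theorem~\ref{thm:lengths} cannot be obtained by transferring Kainrath's theorem.

\begin{theorem}\label{thm:transfer}
Let $D$ be a noncommutative division ring and let $r\geq2$. There are atoms $A,B,C$ of $R=D[x_1,\ldots,x_r]$ with $\Len(ACB)=\{3\}$ and $4\in\Len(CAB)$. Hence no homomorphism from $R\setminus\{0\}$ to a commutative monoid preserves sets of lengths.
\end{theorem}

The proofs treat all division rings at once and are independent of \cite{Paran}. We work in the principal ideal domain $D(y)[x]$ and control which left divisors of a polynomial lie in $D[x,y]$. The underlying phenomenon is that an intersection of principal right ideals of $D[x,y]$ need not be principal; nonfree projective ideals in this ring go back to Ojanguren and Sridharan \cite{OjangurenSridharan}. We also borrow from the theory of lacunary polynomials \cite{Grenet,Lenstra} the principle that a small factor of a polynomial with a long gap divides the two parts separately.

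Section~2 establishes two noncommutative versions of this principle. Section~3 contains the main step, which adds to a given system of left divisors one new divisor in $D[x,y]$, in a prescribed position, and no others. In Section~4 we iterate this step to prove Theorems~\ref{thm:lengths} and~\ref{thm:posets}, and in Section~5 we prove Theorem~\ref{thm:transfer}.

\section{Distinguished polynomials and two gap lemmas}

From now on $D$ is noncommutative, $x=x_1$, $y=x_2$, and
\[
 S=D[y],\qquad R=S[x],\qquad Q=D(y),\qquad T=Q[x],
\]
where $Q$ is the division ring of fractions of $S$. The symbol $\deg$ and the words \emph{monic}, \emph{leading coefficient} and \emph{constant term} refer to the variable $x$. Modules are right modules.

The ring $T$ is a left and right principal ideal domain. Each nonzero right ideal has a unique monic generator $g$, and $\dim_QT/gT=\deg g$. By a \emph{divisor} of $g\in T$ we mean a monic $d\in T$ with $g\in dT$, and we then write $d\mid g$. The monic generator of $g_1T\cap\cdots\cap g_kT$ is denoted by $\lcm(g_1,\ldots,g_k)$. We shall use three elementary facts.

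\begin{enumerate}
\item[(F1)] If $g\in R$ is monic, then $\Div(g)$ is the poset of those divisors of $g$ that lie in $R$. Indeed, the factors of $g$ in $R$ have leading coefficients in $S^\times=D^\times$, and division by a monic element of $R$ takes place in $R$.
\item[(F2)] If $g\in T$ is monic, $c\in Q$, and $cg\in gT$, then $cg=gc$, by comparing degrees and leading coefficients. In particular, the monic generator of a nonzero two-sided ideal of $T$ is central.
\item[(F3)] For monic $g$, multiplication by $x$ is injective on $T/gT$ if and only if $g$ has nonzero constant term.
\end{enumerate}

The $y$-adic order $\ord$ and the $y$-degree $\deg_y$ extend from $S$ to $Q$, and both $\ord$ and $-\deg_y$ are discrete valuations. We regard $Q$ as a subring of $D((y))$, put $V=Q\cap D[[y]]$, and denote the reduction $V[x]\to D[x]$ modulo $y$ by a bar. For $t\in T$, we let $\ord t$ be the least order and $\deg_yt$ the greatest $y$-degree of a coefficient of $t$.

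For $v\in\{\ord,-\deg_y\}$ and $\rho\in\mathbb Q$, put
\[
 v_\rho\Bigl(\sum_it_ix^i\Bigr)=\min_i\bigl(v(t_i)+i\rho\bigr).
\]
Then $v_\rho(tt')=v_\rho(t)+v_\rho(t')$, as one sees from the largest indices at which the two minima are attained. In particular, $\ord$ and $\deg_y$ are additive on products in $T$. A monic $g$ satisfies $v_\rho(g)\leq\rho\deg g$; we call it \emph{$(v,\rho)$-integral} if equality holds. A product of monic polynomials is therefore $(v,\rho)$-integral if and only if each factor is.

We call a monic $g\in V[x]$ \emph{distinguished} if $\bar g=x^{\deg g}$ and the constant term of $g$ is nonzero. The first condition says that $g$ is $(\ord,\rho)$-integral for some $\rho>0$. Hence products and monic factors of distinguished polynomials are distinguished. A distinguished polynomial $h$ whose constant term has order one is \emph{Eisenstein}. It is irreducible, since the constant term of a product of two distinguished polynomials of positive degree has order at least two. Thus $T/hT$ is a simple module.

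\begin{lemma}\label{lem:annihilator}
Let $g$ be $(v,\rho)$-integral, let $0\neq t\in T$, and let $a$ be the monic generator of the right ideal $\{t'\in T:tt'\in gT\}$. Then $a$ is $(v,\rho)$-integral.
\end{lemma}

\begin{proof}
Let $\mathcal O\subset Q$ be the valuation ring of $v$, and choose $\pi\in\{y,y^{-1}\}$ with $v(\pi)=1$. Write $\rho=k/m$ with $m\geq1$. The central element $z=x^m\pi^{-k}$ has $v_\rho(z)=0$. Let $r_j$ be the remainder of $tz^j$ modulo $gT$. A step of the division algorithm subtracts $gcx^i$, where $cx^{i+\deg g}$ is a term of the dividend. Since $g$ is $(v,\rho)$-integral, such a step does not lower $v_\rho$. Hence $v_\rho(r_j)\geq v_\rho(t)$ for all $j$, so the $r_j$ lie in a finitely generated $\mathcal O$-module. As $\mathcal O$ is noetherian, $r_J=\sum_{j<J}r_jc_j$ for some $J$ and some $c_j\in\mathcal O$. The polynomial
\[
 a'=\Bigl(z^J-\sum_{j<J}z^jc_j\Bigr)\pi^{kJ}
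\]
is monic and $(v,\rho)$-integral, and $ta'\in gT$. Thus $a\mid a'$, and the claim follows.
\end{proof}

The two gap lemmas rest on the observation that an element of $R$ vanishes if its order exceeds its $y$-degree.

\begin{lemma}\label{lem:gap1}
Let $n\geq1$, $\beta,\kappa\geq0$, and $N>\kappa+(\beta+2)n$ be integers. Let $b\in T$ be distinguished of degree at most $n$, and let $d\in R$ satisfy $\deg_yd\leq\beta$. Suppose that
\[
 db=p+x^Nq,\qquad p,q\in T,\qquad \deg p\leq\kappa.
\]
Then $d=d'+x^Nd''$, where $d',d''\in R$ and
\[
 \deg d'\leq\kappa,\qquad \deg_yd'\leq\beta,\qquad d'b=p,\qquad d''b=q.
\]
\end{lemma}

\begin{proof}
Write $d=\sum_jd_jx^j$ and $b=x^m+\sum_{i<m}b_ix^i$. For $\kappa<j<N-n$ the coefficient of $x^{j+m}$ in $db$ is zero, so
\[
 d_j=-\sum_{i<m}d_{j+m-i}\,b_i.
\]
Since $\ord b_i\geq1$, induction on $k\geq0$ gives $\ord d_j\geq k$ for $\kappa<j<N-kn$. Taking $k=\beta+1$, we find that $d_j=0$ for $\kappa<j\leq\kappa+n$.

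Put $d'=\sum_{j\leq\kappa}d_jx^j$. Then $\deg d'b\leq\kappa+n$, while $(d-d')b$ is a multiple of $x^{\kappa+n+1}$. Comparing the terms of degree at most $\kappa+n$ gives $d'b=p$. Hence $(d-d')b=x^Nq$. As $b$ has nonzero constant term, $d-d'$ is a multiple of $x^N$.
\end{proof}

\begin{lemma}\label{lem:gap2}
Let $e\in T$ be distinguished and let $\beta,\kappa\geq0$. There is $N_0$ such that, whenever $N\geq N_0$ and $d',d''\in R$ satisfy
\[
 \deg d'\leq\kappa,\qquad \deg_yd'\leq\beta,\qquad d'+x^Nd''\in eT,
\]
both $d'$ and $d''$ lie in $eT$. If $e\in R$, then $N_0$ can be chosen to depend only on $\beta$, $\kappa$, and upper bounds for $\deg e$ and $\deg_ye$.
\end{lemma}

\begin{proof}
We may assume that $m=\deg e\geq1$. Let $\rem$ denote the remainder modulo $eT$. This map is right $Q$-linear and preserves $V[x]$. From $x^m\in e+yV[x]$ we obtain $x^{mk}V[x]\subseteq eV[x]+y^kV[x]$ for all $k\geq0$. Therefore
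\[
 \ord\rem(d')=\ord\rem(x^Nd'')\geq\lfloor N/m\rfloor.
\]
Choose $0\neq\sigma\in S$ with $\sigma\rem(x^i)\in R$ for all $i\leq\kappa$, and let $\beta'$ bound the $y$-degrees of these polynomials. By right linearity, $\sigma\rem(d')$ lies in $R$ and has $y$-degree at most $\beta+\beta'$. It therefore vanishes once $\lfloor N/m\rfloor>\beta+\beta'$. Then $d'\in eT$ and $x^Nd''\in eT$, and (F3) gives $d''\in eT$. If $e\in R$, we may take $\sigma=1$ and $\beta'=\kappa\deg_ye$.
\end{proof}

\section{Adjoining a single divisor}

Call $H\in T$ \emph{admissible} if it is distinguished, has only finitely many divisors, and satisfies $THT=T$. For example, $1$ is admissible. Quotients of polynomials will be taken in the division ring $Q((x^{-1}))$.

\begin{lemma}\label{lem:noncentral}
Let $G$ and $e$ be distinct divisors of an admissible polynomial $H$, and put $\psi=G^{-1}e$. Then:
\begin{enumerate}
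\item some element of $Q$ does not commute with $\psi$;
\item if $c\in Q$ and $\psi^{-1}c\psi\in T$, then $c$ commutes with $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\psi$ commutes with $Q$, and hence with $T$. Then $\{t\in T:t\psi\in T\}$ is a two-sided ideal. It contains $G$, hence $H$, and so it equals $T$. Thus $\psi\in T$. Exchanging $G$ and $e$ gives $\psi^{-1}\in T$. Hence $GT=eT$, a contradiction. This proves (1). For (2), note that $\psi$ has leading coefficient $1$, so $\psi^{-1}c\psi-c$ involves only negative powers of $x$.
\end{proof}

\begin{lemma}\label{lem:choice}
Let $H$ be admissible, and let $G$ be a divisor of $H$ such that $GT\cap R$ contains a monic polynomial. There are a noncentral $s\in S$ and a monic $u\in V[x]$ such that
\[
 \bar s\neq0,\qquad \bar u=x^{\deg u},\qquad Gs\in R,\qquad Gu\in R,
\]
and such that, for every divisor $e\neq G$ of $H$,
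\begin{equation}\label{eq:avoid}
 \psi^{-1}us^{-1}\psi\notin T,\qquad\text{where }\psi=G^{-1}e.
\end{equation}
\end{lemma}

\begin{proof}
Choose a nonzero $s\in S$ of least order with $Gs\in R$. If $s\in yS$, then $Gsy^{-1}\in V[x]\cap Ry^{-1}=R$, contrary to minimality. Thus $\bar s\neq0$. If $s$ is central, multiply it on the right by a noncentral element of $D$.

By hypothesis there is a monic $u_0$ with $Gu_0\in R$, and we may assume that $m=\deg u_0\geq1$. Since $G$ is monic and lies in $V[x]$, we have $u_0\in V[x]$. Put
\[
 u_1=u_0-s\,\bar s^{\,-1}(\bar u_0-x^m).
\]
For every $c\in S$, the polynomial $u=u_1+ysc$ is monic and satisfies $\bar u=x^m$ and $Gu\in R$. It remains to choose $c$ so that \eqref{eq:avoid} holds.

For each of the finitely many elements $\psi$ in question, consider the additive group
\[
 Z_\psi=\{c\in S: scs^{-1}\text{ commutes with }\psi\}.
\]
Since $sSs^{-1}$ generates $Q$ as a division ring, Lemma~\ref{lem:noncentral}(1) provides $c_0\in S\setminus Z_\psi$. The elements $y^jc_0$, $j\geq0$, lie in distinct cosets, so $Z_\psi$ has infinite index in $S$. If both $c$ and $c'$ violate \eqref{eq:avoid} for $\psi$, then $\psi^{-1}s(c-c')s^{-1}\psi\in T$, and $c-c'\in Z_\psi$ by Lemma~\ref{lem:noncentral}(2). Thus each $\psi$ excludes at most one coset of $Z_\psi$. By B.~H.~Neumann's lemma \cite{Neumann}, a group is never a finite union of cosets of subgroups of infinite index. Hence a suitable $c$ exists.
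\end{proof}

\begin{proposition}\label{prop:step}
Let $H$ and $G$ be as in Lemma~\ref{lem:choice}. There is an Eisenstein polynomial $h$ with $\deg h>\deg H$ such that $f=Gh$ lies in $R$ and $H'=\lcm(H,f)$ has the following properties:
\begin{enumerate}
\item $HT/H'T\cong T/hT$;
\item $H'$ is admissible;
\item every divisor of $H'$ that lies in $R$ either divides $H$ or equals $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $s,u$ from Lemma~\ref{lem:choice}, let $n=\max(1,\deg H)$, and for $N>n$ put
\[
 h=ys+x^Nu,\qquad f=Gh=yGs+x^NGu\in R.
\]
Then $h$ is Eisenstein, and it is not central because its constant term is not. We prove (1) and (2) for every such $N$, and (3) for all large $N$.

The module $GT/fT\cong T/hT$ is simple. We have $HT\subseteq GT$, and $HT\not\subseteq fT$ by degree. Hence $HT+fT=GT$, and
\[
 HT/H'T\cong GT/fT\cong T/hT.
\]
This proves (1), and shows that $\deg H'=\deg H+\deg h$. Write
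\begin{equation}\label{eq:a}
 H'=fa,\qquad \deg a=\deg H-\deg G.
\end{equation}
The polynomial $a$ is the monic generator of $\{t\in T:ft\in HT\}$. By Lemma~\ref{lem:annihilator} it is $(\ord,\rho)$-integral for some $\rho>0$. Its constant term is nonzero by (F3), since $T/aT$ embeds in $T/HT$. Thus $a$ is distinguished, and so is $H'=Gha$.

Now let $d$ be a divisor of $H'$ that does not divide $H$, and let $e$ be the monic generator of $dT+HT$. Simplicity of $HT/H'T$ gives $dT\cap HT=H'T$. Hence
\begin{equation}\label{eq:e}
 eT/dT\cong HT/H'T\cong T/hT,
\end{equation}
so $\deg d=\deg e+\deg h$, and
\begin{equation}\label{eq:b}
 H'=db,\qquad \deg b=\deg H-\deg e.
\end{equation}
If a second such divisor $d^*$ gives the same $e$, then the image of $dT/H'T$ in the simple module $eT/d^*T$ has dimension at most $\deg b<\deg h$, and is therefore zero. Thus $dT\subseteq d^*T$, and $d=d^*$ by symmetry. Since $e\mid H$, it follows that $H'$ has finitely many divisors.

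Suppose that $H'$ lies in a maximal two-sided ideal $\alpha T$, with $\alpha$ monic and hence central. Then $\alpha\mid H'$, but $\alpha\nmid H$ because $THT=T$. By \eqref{eq:e}, the simple artinian ring $T/\alpha T$ has a submodule isomorphic to $T/hT$, so it is a direct sum of copies of $T/hT$. There is only one copy, since $\deg\alpha\leq\deg H'<2\deg h$. Thus $\deg\alpha=\deg h$, and $\alpha\in hT$ because $\alpha$ annihilates $T/hT$. Hence $h=\alpha$ is central, a contradiction. This completes the proof of (2).

For (3), keep $d,e,b$ as above and assume that $d\in R$. Fix an integer $w\geq0$ such that $H$ is $(-\deg_y,-w)$-integral; any large $w$ will do. By Lemma~\ref{lem:annihilator}, $a$ is $(-\deg_y,-w)$-integral as well, so $\deg_ya\leq wn$. Since $db=fa$ and $\deg_yb\geq0$, we obtain
\[
 \deg_yd\leq\beta,\qquad\text{where}\quad \beta=\max\bigl(1+\deg_y(Gs),\ \deg_y(Gu)\bigr)+wn.
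\]
The bound $\beta$ does not depend on $N$. Moreover, $b$ is distinguished of degree at most $n$, and
\[
 db=yGsa+x^NGua,\qquad \deg(yGsa)=\deg H.
\]
We now fix $N$ so large that, with $\kappa=\deg H$, Lemma~\ref{lem:gap1} applies and Lemma~\ref{lem:gap2} applies to each of the finitely many divisors of $H$. This choice does not depend on $d$. The first lemma gives $d=d'+x^Nd''$ with
\[
 d'b=yGsa,\qquad d''b=Gua.
\]
Since $d\in eT$, the second gives $d',d''\in eT$.

By \eqref{eq:a} and \eqref{eq:b}, $d'$ has degree $\deg e$ and leading coefficient $ys$. Hence $d'=yes$, and so $esb=Gsa$. With $\psi=G^{-1}e$ this reads
\[
 ab^{-1}=s^{-1}\psi s.
\]
Therefore $d''=Gus^{-1}\psi s$, and
\[
 \psi^{-1}us^{-1}\psi=e^{-1}d''s^{-1}\in T.
\]
By \eqref{eq:avoid} this forces $e=G$. Then $\psi=1$, $a=b$, and $d=f$.
\end{proof}

\section{Proof of Theorems \ref{thm:lengths} and \ref{thm:posets}}

We first realize a given poset in $R=D[x,y]$.

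\begin{proposition}\label{prop:poset}
Let $P=\{p_0,\ldots,p_k\}$ be a poset with least element $p_0$ and greatest element $p_k$, numbered so that $p_j<p_i$ implies $j<i$. There are monic $g_0=1,g_1,\ldots,g_k\in R$ and Eisenstein polynomials $h_1,\ldots,h_k\in T$ such that:
\begin{enumerate}
\item $\deg h_i>\deg h_1+\cdots+\deg h_{i-1}$ for $i\geq1$;
\item the composition factors of $T/g_iT$ are the modules $M_j=T/h_jT$ with $j\geq1$ and $p_j\leq p_i$, each occurring once;
\item $g_j\mid g_i$ if and only if $p_j\leq p_i$;
\item $g_k$ is admissible, and its divisors in $R$ are exactly $g_0,\ldots,g_k$.
\end{enumerate}
In particular, $\Div(g_k)\cong P$ in $R$.
\end{proposition}

\begin{proof}
We construct $g_i$ and $h_i$ by induction on $i$, so that (1)--(3) hold for indices at most $i$ and $H_i=\lcm(g_0,\ldots,g_i)$ has the following properties: it is admissible, its divisors in $R$ are exactly $g_0,\ldots,g_i$, and $T/H_iT$ has composition factors $M_1,\ldots,M_i$, each occurring once. For $i=0$ we have $H_0=g_0=1$.

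Let $i\geq1$, and put
\[
 J=\{j:p_j<p_i\},\qquad G=\lcm(g_j:j\in J).
\]
Then $G\mid H_{i-1}$. The module $\bigoplus_{j\in J}R/g_jR$ is finitely generated over the noetherian ring $S$. Hence some $(1,\ldots,1)x^m$ is an $S$-linear combination of the elements $(1,\ldots,1)x^{m'}$ with $m'<m$. This yields a monic polynomial in $\bigcap_{j\in J}g_jR\subseteq GT\cap R$. We may therefore apply Proposition~\ref{prop:step} to $H_{i-1}$ and $G$, and set $h_i=h$ and $g_i=Gh_i$. Then $H_i=H'$ has the required properties, and (1) holds because $\deg H_{i-1}=\sum_{j<i}\deg h_j$. In particular, $M_1,\ldots,M_i$ have distinct dimensions and are pairwise nonisomorphic.

The module $T/GT$ maps onto $T/g_jT$ for each $j\in J$ and embeds in the direct sum of these modules. Its composition factors are therefore the $M_j$ with $j\in J\setminus\{0\}$, and those of $T/g_iT$ are these together with $M_i$. Each occurs once, since $g_i\mid H_i$. This proves (2). If $p_j<p_i$, then $g_j\mid G\mid g_i$. Conversely, if $g_j\mid g_l$ with $1\leq j\leq i$ and $l\leq i$, then $M_j$ is a composition factor of $T/g_lT$, so $p_j\leq p_l$ by (2). This proves (3) and completes the induction.

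Finally, $H_k=g_k$ by (3). This gives (4), and the last assertion follows from (F1).
\end{proof}

To pass to larger division rings we use the following form of Hensel's lemma. Eisenstein polynomials over $D((y))$ are defined as over $Q$, and they are irreducible for the same reason.

\begin{lemma}\label{lem:split}
Let $F=D((y))$, and let $h,h'\in F[x]$ be Eisenstein polynomials of degrees $m\neq m'$. Then every extension of $F[x]/h'F[x]$ by $F[x]/hF[x]$ splits.
\end{lemma}

\begin{proof}
Put $\mathcal O=D[[y]]$ and $\Lambda=\mathcal O[x]/h\mathcal O[x]$. Multiplication by $x$ is injective on $\Lambda$, and $\Lambda/\Lambda x$ has length one over $\mathcal O$. Hence $\Lambda x^m\subseteq\Lambda y$ both have colength $m$, so they are equal. The matrix $U$ of multiplication by $x$ in the basis $1,x,\ldots,x^{m-1}$ thus satisfies $U^m\in y\operatorname{GL}_m(\mathcal O)$. It follows that the entries of $U^j$ have order at least $\lfloor j/m\rfloor$, for every $j\in\mathbb Z$. The same holds for the matrix $W$ attached to $h'$, with $m'$ in place of $m$.

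On an extension, $x$ acts by a block matrix $\left(\begin{smallmatrix}U&Z\\0&W\end{smallmatrix}\right)$, and the extension splits if $UY-YW=-Z$ for some matrix $Y$ over $F$. A solution is given by the $y$-adically convergent series
\[
 Y=\sum_{j\geq0}U^jZW^{-j-1}\quad\text{if }m<m',\qquad
 Y=-\sum_{j\geq0}U^{-j-1}ZW^j\quad\text{if }m>m'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:posets}]
Let $f=g_k$ be given by Proposition~\ref{prop:poset}, and put $F=D((y))$ and $F'=E((y))$. The polynomials $h_j$ remain Eisenstein over $F$ and $F'$. Thus $F[x]/fF[x]$ and $F'[x]/fF'[x]$ each have $k$ composition factors, of distinct dimensions. In a module with pairwise nonisomorphic composition factors, a submodule is determined by its composition factors. Hence $f$ has at most $2^k$ monic left divisors in $F'[x]$. By Lemma~\ref{lem:split} and induction on length, $F[x]/fF[x]$ is semisimple, so $f$ already has $2^k$ monic left divisors in $F[x]$. Consequently every monic left divisor of $f$ in $F'[x]$ lies in $F[x]$.

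A left divisor of $f$ in $E[x_1,\ldots,x_r]$ has degree zero in $x_3,\ldots,x_r$, and becomes monic after right multiplication by a unit. It then lies in $E[x,y]\cap F[x]=R$, so it is one of $g_0,\ldots,g_k$. Divisibility among these monic polynomials is decided by the division algorithm and does not depend on $E$ or $r$. Hence $\Div(f)\cong P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lengths}]
Let $P$ be the union of $t$ chains, with $\ell_1+1,\ldots,\ell_t+1$ elements, that share their least and greatest elements and have no other comparabilities. Since every $\ell_i\geq2$, these are $t$ distinct maximal chains of $P$, and there are no others. The polynomial $f=g_k$ just constructed therefore has exactly $t$ factorizations, of lengths $\ell_1,\ldots,\ell_t$.

Up to units, their atoms are the monic polynomials $g_j^{-1}g_i$, where $p_i$ covers $p_j$. By Proposition~\ref{prop:poset}(2),
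\[
 \deg(g_j^{-1}g_i)=\sum_{l\in I}\deg h_l,\qquad I=\{l:p_l\leq p_i,\ p_l\not\leq p_j\}.
\]
By Proposition~\ref{prop:poset}(1), this degree determines $I$. In turn, $I$ determines $i$, its largest member, and then $j$. So the atoms have distinct degrees. The degree of a monic polynomial is the rank over $D[x_2,\ldots,x_r]$ of the corresponding quotient module, and is thus invariant under similarity.

For the last assertion it remains to note that the lengths of a polynomial are bounded by its total degree, and that only units and atoms have $0$ or $1$ as a length.
\end{proof}

\section{Proof of Theorem \ref{thm:transfer}}

We show that a suitable atom, inserted between two given ones, destroys all competing factorizations.

\begin{proposition}\label{prop:rigid}
Let $A,B\in R$ be distinguished atoms with $TAT=TBT=T$. There is an atom $C\in R$ such that $ACB$ has only one factorization.
\end{proposition}

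\begin{proof}
Let $\gamma$ be the monic generator of the right ideal $\sum_{c\in D}cBT$. By (F2), $\gamma$ commutes with $D$, so it is central in $T$. Since $B\in\gamma T$ and $TBT=T$, we get $\gamma=1$. The same argument applies to $\sum_{c\in D}TAc$. Hence there are $c_0=1,c_1,\ldots,c_l\in D^\times$ with
\begin{equation}\label{eq:span}
 \sum_jc_jBT=T,\qquad \sum_jTAc_j=T.
\end{equation}
Put $n=\deg A+\deg B$ and $\beta=\deg_yA+\deg_yB+1$. For $N\geq1$, the polynomial
\[
 C=y\sum_{j=0}^lc_jx^{jN}+x^{(l+1)N}
\]
is Eisenstein, and hence an atom of $R$. The product
\[
 ACB=\sum_{j=0}^lx^{jN}\,yAc_jB+x^{(l+1)N}AB
\]
is distinguished and has $y$-degree $\beta$.

Suppose that $ACB=dd^*$ with $d,d^*\in R$ monic. Both factors are distinguished and have $y$-degree at most $\beta$. The simple module $T/CT$ is a composition factor of $T/d^*T$ or of $T/dT$, so $\deg d\leq n$ or $\deg d^*\leq n$.

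In the first case we apply Lemma~\ref{lem:gap2} with $e=d$ and $\kappa=n$, splitting off one summand of $ACB$ at a time. For $N$ large in terms of $n$ and $\beta$ alone, this gives $Ac_jB\in dT$ for all $j$. By \eqref{eq:span}, $A\in dT$, so $d$ is $1$ or $A$. In the second case the same argument in the opposite ring gives $B\in Td^*$, so $d^*$ is $1$ or $B$. Thus $\Div(ACB)$ is the chain formed by $1$, $A$, $AC$ and $ACB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
The proof of Theorem~\ref{thm:lengths} provides an admissible $f\in R$ with $\Len(f)=\{2,3\}$. Write $f=AB$ with monic atoms $A,B$. They are distinguished, and $TAT$ and $TBT$ contain $TfT=T$. With $C$ as in Proposition~\ref{prop:rigid}, we have $\Len(ACB)=\{3\}$, whereas $CAB=Cf$ has a factorization of length four. Adjoining $x_3,\ldots,x_r$ creates no new factors, so the same holds in $D[x_1,\ldots,x_r]$. A homomorphism to a commutative monoid takes the same value on $ACB$ and $CAB$, and therefore cannot preserve both sets of lengths.
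\end{proof}

\end{document}
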